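\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{NPthm}{Newman--Paquette theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bin}{Bin}

\title[Integer homology in symmetric complexes]{The threshold for integer homology in random subcomplexes of symmetric complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a finite $d$-complex whose automorphism group is transitive on $d$-faces, and in which every $(d-1)$-face lies in at least $C(d)$ of them. Insert the $d$-faces in random order. We show that with high probability the integer homology in degree $d-1$ becomes that of $X$ exactly when the last $(d-1)$-face is covered. For the skeleton of a simplex this is Newman and Paquette's sharp form of a theorem of Hoffman, Kahle and Paquette. We assume no expansion and no vanishing of homology, and the degrees may stay bounded. Transitivity can be relaxed to a lower bound on orbit sizes, which is optimal up to a constant factor.
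\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite pure $d$-dimensional simplicial complex. Following \cite{NP}, we call its $d$-simplices \emph{faces} and its $(d-1)$-simplices \emph{facets}. The \emph{degree} $\deg\tau$ of a facet is the number of faces of $X$ containing it. We write $N$ for the number of facets and $D$ for the minimum degree. All subcomplexes of $X$ are understood to contain its whole $(d-1)$-skeleton. A subcomplex $Y$ is \emph{full} if the natural surjection
$$H_{d-1}(Y;\Z)\longrightarrow H_{d-1}(X;\Z)$$
is an isomorphism. A facet is \emph{isolated} in $Y$ if no face of $Y$ contains it. A full subcomplex has no isolated facets.

Give the faces independent exponential arrival times of mean one, and let $Y(u)$ be the subcomplex of faces that have arrived by time $u$. So $Y(u)$ is distributed as the complex $X_p$ which keeps each face independently with probability $p=1-e^{-u}$. Let $T_{\Z}$ be the first time that $Y(u)$ is full, and let $T_j$ be the first time that every facet lies in at least $j$ faces of $Y(u)$. Always $T_{\Z}\ge T_1$. We consider sequences of complexes with $d$ fixed and $N\to\infty$, and \emph{with high probability} (w.h.p.) means with probability tending to one along the sequence.

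\medskip

When $X$ is the $d$-skeleton of the simplex on $n$ vertices, $X_p$ is the complex $Y_d(n,p)$, and being full means that $H_{d-1}$ vanishes over $\Z$. For a fixed finite coefficient group, the vanishing threshold $d\log n/n$ was found by Linial and Meshulam \cite{LM} and Meshulam and Wallach \cite{MW}. Integer coefficients are harder, since there might be torsion at very large primes. Hoffman, Kahle and Paquette \cite{HKP} proved that $p\ge 80d\log n/n$ suffices, and conjectured that $80d$ can be replaced by $d$. This was confirmed by \L uczak and Peled \cite{LP} for $d=2$, and then in every dimension by Newman and Paquette \cite{NP}.

\begin{NPthm}
Fix $d\ge2$, and let $X$ be the $d$-skeleton of the simplex on $n$ vertices. Then w.h.p.\ $T_{\Z}=T_1$. If $p=c\log n/n$ with $c>d-1/2$, then w.h.p.\ $H_{d-1}(X_p;\Z)$ is free, with rank the number of isolated facets.
\end{NPthm}

The proofs in \cite{LP,NP} depend on the geometry of the simplex, through explicit triangulations in the first case and a coisoperimetric inequality in the second. Work on other complexes has also relied on expansion or on special structure. Dotterrer and Kahle \cite{DK} bounded the threshold with $\Z/2\Z$ coefficients in terms of the coboundary expansion of $X$. This locates it up to a constant factor for cross-polytopes and complete multipartite complexes. Kahle, Paquette and Rold\'an \cite{KPR} proved a hitting time theorem for the $2$-skeleton of the cube. For regular graphs, Diskin and Geisler \cite{DG} extended the hitting time theorem of Bollob\'as and Thomason \cite{BT} under assumptions on edge expansion.

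The argument of \cite{HKP} is of a different kind. It uses little about the simplex beyond its symmetry, but it loses a constant factor.

\medskip

We show that symmetry alone gives the exact answer. Define
$$s=s(X)=\frac1N\cdot(\text{size of the smallest orbit of $\Aut X$ on the faces}).$$
Call $X$ \emph{face-transitive} if there is only one orbit. In that case $s\ge D/(d+1)$.

\begin{theorem}\label{thm:main}
Fix $d\ge2$, $j\ge1$ and $1/2<\gamma<1$. There is a constant $C=C(d,j,\gamma)$ with the following property. Suppose that $X$ is face-transitive with $D\ge(d+1)C$, or more generally that $s(X)\ge C$. Then the following hold w.h.p.
\begin{enumerate}
\item $T_{\Z}=T_1$. Moreover, $Y(T_j)$ remains full after deleting any set of fewer than $j$ faces.
\item For every $u\ge\gamma T_1$,
$$H_{d-1}(Y(u);\Z)\cong H_{d-1}(X;\Z)\oplus\Z^{I(u)},$$
where $I(u)$ is the number of isolated facets of $Y(u)$.
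\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:law}
If $s(X)\ge C(d)$ and every facet has degree $D$, then uniformly in $p$,
$$\pr\big(X_p\text{ is full}\big)=\exp\big(-N(1-p)^D\big)+o(1).$$
\end{corollary}

For the simplex, Theorem \ref{thm:main} contains the Newman--Paquette theorem, and extends its second assertion from $c>d-1/2$ to $c>d/2$. For the complete $(d+1)$-partite complex with parts of size $n$, the sharp threshold for vanishing of integer homology is $d\log n/n$. For the spherical building of flags in $\mathbb F_q^{d+2}$, with $q\to\infty$, it is
$$p=\frac{d(d+3)}2\cdot\frac{\log q}{q}.$$

The theorem equally covers every face-transitive finite simplicial quotient of a sufficiently thick building, whatever its homology. It also covers complexes that are far from being expanders. For example, fix a large $n$, replace each vertex of an arbitrarily long cycle by $n$ copies, and take the join with $d-1$ discrete sets of size $2n$.

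\begin{remark}
Some lower bound on the degree is necessary. The $(d-1)$-fold suspension of a cycle is a face-transitive $d$-sphere with $D=2$. A subcomplex is full only if at most one face is missing, so w.h.p.\ $T_{\Z}=(2+o(1))T_1$. We do not determine the least admissible value of $C$.
\end{remark}

With less symmetry, the theorem of \cite{HKP} survives in its original form, up to a constant factor, but the hitting time theorem fails. So the hypothesis on orbits in Theorem \ref{thm:main} has the right order of magnitude.

\begin{theorem}\label{thm:weak}
Fix $d\ge2$. For every sequence of pure $d$-complexes, w.h.p.
$$T_{\Z}\le10\Big(d+1+\frac ds\Big)\frac{\log N}{D}.$$
Conversely, for each fixed $0<\epsilon\le1/4$ there is a sequence with $D\to\infty$ and $s\ge\epsilon/(2d)$ for which w.h.p.
$$T_1\le(1+o(1))\frac{\log N}D\qquad\text{and}\qquad T_{\Z}\ge\Big(\frac1\epsilon-o(1)\Big)\frac{\log N}D.$$
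\end{theorem}

In the transitive case the simplicial structure is not needed. By a \emph{symmetry} of a matrix we mean a pair of signed permutations, of the rows and of the columns, which together preserve it.

\begin{theorem}\label{thm:matrix}
For each $k\ge2$ there is a constant $C$ with the following property. Let $A$ be a matrix with $N\to\infty$ rows and entries in $\{0,\pm1\}$. Suppose that each column has $k$ nonzero entries, each row has at least $C$, and the supports of any two columns share at most one row. Suppose that the symmetries of $A$ are transitive on its columns. If the columns are revealed in random order, then w.h.p.\ they generate the column lattice of $A$ as soon as they cover every row.
\end{theorem}

This includes face-transitive polyhedral complexes of large degree, such as the $d$-skeleton of a cubical torus of large dimension and any side length at least four. The case $k=2$ includes edge-transitive graphs of large degree.

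\medskip

Theorem \ref{thm:main} rests on a deterministic inequality. Given a set $L$ of facets, say that a face is \emph{clean at} a facet $\tau$ if it contains $\tau$ and no member of $L\setminus\{\tau\}$. A subcomplex $Y$ is \emph{$K$-thick} if $L$ can be chosen so that
\begin{enumerate}
\item[(i)] for each $\tau\notin L$, at least $K$ faces of $Y$ are clean at $\tau$;
\item[(ii)] for each $\tau\in L$, at least one face of $Y$ and at least $\frac12\deg\tau$ faces of $X$ are clean at $\tau$.
\end{enumerate}
Adding faces to $Y$ preserves this property.

\begin{theorem}\label{thm:tool}
For every $d\ge2$ and $\eta>0$ there are $K$ and $C$ with the following property. If $s(X)\ge C$, and $Y$ is a $K$-thick subcomplex obtained by deleting $b$ faces from $X$, then the kernel of $H_{d-1}(Y;\Z)\to H_{d-1}(X;\Z)$ is generated by at most $\eta b/D$ elements.
\end{theorem}

\begin{remark}
Isolating a facet of minimum degree creates a homology class at the price of $D$ faces. Theorem \ref{thm:tool} says that if the complex is to stay thick, then the price per class is an arbitrarily large multiple of $D$. It is a relative of the theorem of Mader \cite{Mader} and Watkins \cite{Watkins} that the connectivity of a connected edge-transitive graph equals its minimum degree. Like them, we compare an extremal set with its translates. The new step is to take a sparse random union of translates.
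\end{remark}

\section{Proof}

We deduce Theorem \ref{thm:main} from Theorem \ref{thm:tool}, and prove the latter afterwards. Put $k=d+1$. Each face has $k$ facets, and two faces share at most one facet. In particular there are at most $N^2$ faces. Write $\tau\sim\tau'$ if $\tau$ and $\tau'$ are distinct facets of a common face.

Let $C_{d-1}\cong\Z^N$ be the group of integer $(d-1)$-chains, and let $\Lambda(Y)\subset C_{d-1}$ be generated by the boundaries of the faces of $Y$. The kernel in Theorem \ref{thm:tool} is
$$Q(Y)=\Lambda(X)/\Lambda(Y),$$
so $Y$ is full if and only if $Q(Y)=0$. For a prime $q$ and a set $B$ of faces, define
$$V_q(B)=\{\chi\in\Hom(\Lambda(X),\Z/q\Z):\ \chi(\partial\sigma)=0\text{ for all }\sigma\notin B\}$$
and $f_q(B)=\dim V_q(B)$. Since $V_q(B)=\Hom(Q(X-B),\Z/q\Z)$, the least number of generators of $Q(X-B)$ is $\max_qf_q(B)$.

We need one known fact about torsion, a consequence of Hadamard's inequality which is attributed to Gabber. See the proof of \cite[Lemma 3]{HKP}, or \cite[Section 3]{NP}.

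\begin{lemma}\label{lem:torsion}
If every column of an integer matrix of rank $r$ has Euclidean norm at most $a$, then the torsion subgroup of its cokernel has order at most $a^r$.
\end{lemma}

In particular, if $Q(Y)$ is finite then $|Q(Y)|\le k^{N/2}$. The next lemma is a version of the two-round argument of \cite{HKP}, in which the first round limits the number of primes that the second must handle.

\begin{lemma}\label{lem:sprinkle}
Let $Y$ be a subcomplex such that $f_q(B)\le|B|/\kappa$ for every prime $q$ and every set $B$ of faces outside $Y$. Let $J$ be a set of fewer than $\kappa$ faces. Add to $Y$ each face outside $J$ independently with probability $1-e^{-w}$. The result is full except with probability at most
$$kN^2e^{-(\kappa-|J|)w/2}.$$
\end{lemma}

\begin{proof}
Let the faces outside $J$ arrive at rate one, and let $Y_u$ be the complex at time $u$. Fix $q$, and let $r(u)$ be the dimension of $V=\Hom(Q(Y_u),\Z/q\Z)$. Let $B$ consist of the faces $\sigma$ with $\chi(\partial\sigma)\ne0$ for some $\chi\in V$. These lie outside $Y_u$, and $V\subset V_q(B)$, so $|B|\ge\kappa r(u)$. The arrival of any face of $B\setminus J$ lowers $r$ by one, and there are at least $(\kappa-|J|)r(u)$ such faces. As $r(0)\le N$, it follows that
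\begin{equation}\label{eq:decay}
\pr\big(r(w/2)>0\big)\le\E\, r(w/2)\le Ne^{-(\kappa-|J|)w/2}.
\end{equation}

Apply this first with $q=2$. If $r(w/2)=0$, then $Q(Y_{w/2})$ is finite, and by Lemma \ref{lem:torsion} its order has at most $\frac N2\log_2k$ prime divisors. Condition on $Y_{w/2}$, which also satisfies the hypothesis, and apply \eqref{eq:decay} to each of these primes over the remaining time. Since $Q(Y_w)$ is a quotient of $Q(Y_{w/2})$, a union bound finishes the proof.
\end{proof}

Define $t>0$ and $x_\tau$ by
$$x_\tau=e^{-t\deg\tau},\qquad\sum_\tau x_\tau=1.$$

\begin{lemma}\label{lem:cover}
We have $s\le D\le\sqrt{2N}$. If $s\ge2$, then $tD\ge\frac13\log N$ for large $N$, and w.h.p.\ $T_1=(1+o(1))t$.
\end{lemma}

\begin{proof}
Let $N_D$ be the number of facets of degree $D$. The faces containing such a facet form a nonempty union of orbits, so $DN_D\ge sN$. In particular $D\ge s$. The link of a $(d-3)$-simplex (the empty simplex if $d=2$) is a pure $2$-complex whose graph has minimum degree greater than $D$. Its edges correspond to distinct facets, so $N\ge D^2/2$.

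If $s\ge2$, these bounds give $N_D\ge N^{1/3}$ for large $N$. Since $N_De^{-tD}\le1$, we obtain $tD\ge\frac13\log N$.

Hence for fixed $0<\epsilon<1$, the mean $\mu=\sum_\tau e^{-u\deg\tau}$ of $I(u)$ is at most $N^{-\epsilon/3}$ at $u=(1+\epsilon)t$, and at least $N^{\epsilon/3}$ at $u=(1-\epsilon)t$. The covariances between distinct facets sum to
$$(e^u-1)\sum_\tau\sum_{\tau'\sim\tau}e^{-u\deg\tau-u\deg\tau'}\le(k-1)\sum_\tau(u\deg\tau)\,e^{u-2u\deg\tau}\le(k-1)\mu.$$
Here we used $2ab\le a^2+b^2$, then $\deg\tau\ge2$ and $ae^{-a/2}\le1$. So $I(u)$ has variance at most $k\mu$, and the inequalities of Markov and Chebyshev give the claim.
\end{proof}

We will want to give each facet its first few faces ahead of time, and still have an independent random set of faces left to add. The following comparison allows this.

\begin{lemma}\label{lem:binomial}
Fix $i\ge1$. If $n\ge4i$ and $nw$ is large enough in terms of $i$, then
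$$\max\{0,\Bin(n,1-e^{-2w})-i\}$$
stochastically dominates $\Bin(n-i,1-e^{-w})$.
\end{lemma}

\begin{proof}
Let $a_r$ and $b_r$ be the probabilities that the two variables equal $r$. For $1\le r\le n-i$,
$$\frac{a_r}{b_r}=\frac{n!}{(n-i)!}\,\frac{r!}{(r+i)!}\,(1-e^{-2w})^i\,(1+e^{-w})^r\,e^{-w(n-i-r)}.$$
Also $a_0\le(1+2nw)^ie^{-2w(n-i)}$ and $b_0=e^{-w(n-i)}$. Thus for $0\le r\le i$ we have
$$a_r/b_r\le2^i(1+2nw)^ie^{-nw/2}<1.$$
For $r\ge i$, passing from $r$ to $r+1$ multiplies the ratio by $(1+e^w)(r+1)/(r+i+1)\ge1$. So $a_r-b_r$ changes sign once, from negative to positive, and this implies domination.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose constants $1/2<\beta<\gamma_0<\gamma_1<\gamma$, and put
$$t_0=\gamma_0t,\qquad w=\frac{(\gamma_1-\gamma_0)t}2,\qquad\eta=\frac{\gamma_1-\gamma_0}{24(2j+1)}.$$
Take $K$ from Theorem \ref{thm:tool} for this $\eta$, and let $K'=K+j$. We choose $C$ large in terms of all these constants. Recall that $D\ge s\ge C$.

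Let $L$ be the set of facets lying in fewer than $K'$ faces of $Y(t_0)$. We call these facets \emph{low}, and the word clean refers to this $L$. The \emph{first} faces at a facet are those that arrive earliest in the whole process, whether before or after $t_0$.

\medskip\noindent\textbf{Step 1.}
We show that the following hold w.h.p.
\begin{enumerate}
\item[(a)] At each low facet, the first $j$ faces are clean.
\item[(b)] At each facet, at most one of the first $K'$ faces is not clean.
\item[(c)] At each low facet, at least half of the faces of $X$ containing it are clean.
\end{enumerate}

Fix a facet $\tau$ and disregard up to two specified faces at $\tau$. The probability that fewer than $K'$ of the others arrive by time $t_0$ is at most
\begin{equation}\label{eq:low}
(1+t\deg\tau)^{K'}e^{-t_0(\deg\tau-K'-2)}\le x_\tau^\beta=:y_\tau.
\end{equation}
The inequality holds for large $N$, because $t\deg\tau\ge\frac13\log N$ and we may assume that $\gamma_0(1-(K'+2)/C)>\beta$. Put
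$$z_\tau=\frac1{\deg\tau}\sum_{\tau'\sim\tau}y_{\tau'}.$$

Suppose that $\tau\sim\tau'$, with common face $\sigma$. If $\tau'$ is low, then fewer than $K'$ of its faces other than $\sigma$ arrive by time $t_0$. This last event is independent of all arrival times at $\tau$. Given that $\tau$ is low, $\sigma$ is among its first $j$ faces with probability $j/\deg\tau$, by exchangeability. So (a) fails with probability at most $j\sum_\tau y_\tau z_\tau$. By the same independence and Markov's inequality, (c) fails with probability at most $2\sum_\tau y_\tau z_\tau$.

If (b) fails at $\tau$, then two of its first $K'$ faces $\sigma_1,\sigma_2$ contain low facets $\tau_1,\tau_2\ne\tau$, which are necessarily distinct. At each $\tau_i$ disregard $\sigma_i$, and also the face containing both $\tau_1$ and $\tau_2$ if there is one. The events at $\tau,\tau_1,\tau_2$ then involve disjoint sets of faces. By \eqref{eq:low}, their intersection has probability at most $(K'/\deg\tau)^2y_{\tau_1}y_{\tau_2}$. So (b) fails with probability at most $K'^2\sum_\tau z_\tau^2$.

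It remains to bound these sums. Since $tD\ge1$, $\sum_\tau x_\tau=1$ and $2\beta>1$,
$$\sum_\tau y_\tau^2\le\sum_\tau\frac{\deg\tau}D\,y_\tau^2\le\max_\tau\,(t\deg\tau)\,e^{-(2\beta-1)t\deg\tau}=o(1).$$
The Cauchy--Schwarz inequality gives
$$\sum_\tau z_\tau^2\le\sum_\tau\frac{k}{D}\sum_{\tau'\sim\tau}y_{\tau'}^2\le k^2\sum_{\tau'}\frac{\deg\tau'}D\,y_{\tau'}^2=o(1),$$
and then also $\sum_\tau y_\tau z_\tau=o(1)$.

\medskip\noindent\textbf{Step 2.}
Condition on $Y(t_0)$. This determines $L$ and whether (c) holds, and we assume that it does. For each facet $\tau$ lying in exactly $j-i_\tau$ faces of $Y(t_0)$, where $i_\tau\ge1$, let $P_\tau$ be the set of faces clean at $\tau$ that have not yet arrived. These facets are low, so the sets $P_\tau$ are pairwise disjoint, and
$$n_\tau:=|P_\tau|\ge D/2-j\ge D/3\ge4j.$$
Form $Y_0$ by adding to $Y(t_0)$ the $i_\tau$ earliest faces of each $P_\tau$.

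We claim that, on an enlarged probability space, there is a random set $R$ independent of $Y_0$, containing each face independently with probability $1-e^{-w}$, such that
\begin{equation}\label{eq:couple}
Y_0\cup R\subset Y_0\cup Y(\gamma_1t).
\end{equation}
The order of arrival within $P_\tau$ is uniform. It is independent of the number of arrivals in $P_\tau$ by time $\gamma_1t=t_0+2w$, which has law $\Bin(n_\tau,1-e^{-2w})$. Since $n_\tau w\to\infty$ uniformly, Lemma \ref{lem:binomial} applies. So we may couple this number, independently of the orders and for different $\tau$, with a variable $r_\tau\sim\Bin(n_\tau-i_\tau,1-e^{-w})$ such that the $r_\tau$ faces following the earliest $i_\tau$ have all arrived by time $\gamma_1t$. Put these $r_\tau$ faces in $R$. Given $Y_0$, they form a binomial random subset of the faces of $P_\tau$ outside $Y_0$.

A face outside $Y(t_0)$ and outside every $P_\tau$ is put in $R$ if it arrives by time $t_0+w$. For the faces of $Y_0$ use fresh independent coins. This proves the claim.

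\medskip\noindent\textbf{Step 3.}
If (a), (b) and (c) hold, then $Y_0$ consists of $Y(t_0)$ and the first $j$ faces at every facet. Moreover $Y_0-J$ is $K$-thick for every set $J$ of fewer than $j$ faces. Indeed, a facet outside $L$ keeps at least $K'-1-(j-1)=K$ clean faces, and a facet in $L$ keeps at least one.

Condition on any $Y_0$ with this thickness property. By Theorem \ref{thm:tool}, each $Y_0-J$ satisfies the hypothesis of Lemma \ref{lem:sprinkle} with $\kappa=D/\eta$. We have
$$\frac{(\kappa-|J|)w}2\ge\frac{Dw}{4\eta}=\frac{(\gamma_1-\gamma_0)tD}{8\eta}\ge(2j+1)\log N.$$
So $(Y_0\cup R)-J$ is full except with probability at most $kN^{1-2j}$. There are at most $jN^{2j-2}$ choices of $J$. Using \eqref{eq:couple}, we conclude that w.h.p.\ the complex
$$Y^+=Y(\gamma_1t)\cup\{\text{the first $j$ faces at every facet}\}$$
remains full after deleting any set of fewer than $j$ faces.

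\medskip\noindent\textbf{Step 4.}
By Lemma \ref{lem:cover}, w.h.p.\ $T_j\ge\gamma T_1\ge\gamma_1t$. Then $Y(T_j)\supset Y^+$. Applied both to the given $j$ and to $j=1$, this proves (1).

For (2), take $j=1$ and $u\ge\gamma T_1$. For each facet $\tau$ isolated in $Y(u)$, let $\sigma_\tau$ be its first face. Such facets are low, so by (a) the face $\sigma_\tau$ contains no other isolated facet. Hence the boundaries $\partial\sigma_\tau$ freely generate a group $\Phi\cong\Z^{I(u)}$. The group of $(d-1)$-cycles splits as $Z_0\oplus\Phi$, where $Z_0$ consists of the cycles with coefficient zero on every isolated facet. Clearly $\Lambda(Y(u))\subset Z_0$.

Adding the faces $\sigma_\tau$ to $Y(u)$ gives a complex containing $Y^+$, which is full. So $\Lambda(X)=\Lambda(Y(u))\oplus\Phi$. Therefore
$$H_{d-1}(X;\Z)\cong Z_0/\Lambda(Y(u))\quad\text{and}\quad H_{d-1}(Y(u);\Z)\cong\big(Z_0/\Lambda(Y(u))\big)\oplus\Phi,$$
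as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:law}]
By Theorem \ref{thm:main}, it suffices to estimate the probability that no facet is isolated. By monotonicity we may assume that $N(1-p)^D\to\mu\in(0,\infty)$. The inequalities of Harris and Janson \cite[Section 2.2]{JLR} place this probability between $(1-(1-p)^D)^N$ and $\exp(-N(1-p)^D+\Delta)$, where
$$\Delta\le kND(1-p)^{2D-1}=O(DN^{-1+1/D}).$$
This is $o(1)$, since $3\le D\le\sqrt{2N}$.
\end{proof}

\medskip

We turn to Theorem \ref{thm:tool}. The first ingredient is an upper bound valid in every complex. It is proved with a random ordering, in the manner of the Caro--Wei bound for independent sets. Put
$$\psi(x)=\frac d{d+x}.$$
Given a subcomplex $Y$ and a set $L$ of facets, let $c(\tau)$ be the number of faces of $Y$ that are clean at $\tau$. Define the \emph{cost} of $\tau\notin L$ to be $\psi(c(\tau))$. The cost of $\tau\in L$ is $0$ if $c(\tau)\ge1$, and $1$ otherwise. Every cost is at most one.

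\begin{lemma}\label{lem:cost}
For every $Y$ and $L$, the least number of generators of $Q(Y)$ is at most the total cost of the facets.
\end{lemma}

\begin{proof}
Order the vertices uniformly at random. Order the facets outside $L$ lexicographically, listing the vertices of each in increasing order, and place the members of $L$ after them. Call a facet \emph{critical} if it is not the last facet of any face of $Y$. Modulo $\Lambda(Y)$, a noncritical facet is an integer combination of earlier ones. So the critical facets generate $C_{d-1}/\Lambda(Y)$. The subgroup $Q(Y)$ of this abelian group needs no more generators than the group itself.

A facet in $L$ is last in any face that is clean at it. Now let $\tau\notin L$, and let $\tau\cup\{v\}$ be clean at $\tau$. If $v$ precedes all $d$ vertices of $\tau$, then $\tau$ is last in this face. The probability that this happens for none of the $c(\tau)$ available vertices $v$ is $d/(d+c(\tau))$. Thus the expected number of critical facets is at most the total cost.
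\end{proof}

The second ingredient is a lower bound, obtained by the usual uncrossing argument for a supermodular function. Fix a prime $q$, and write $f=f_q$ and $\Gamma=\Aut X$. Call a nonempty set $B$ of faces \emph{$\alpha$-balanced} if $f(B)=\alpha|B|$, and $f(A)\le\alpha|A|$ for all $A\subset B$.

\begin{lemma}\label{lem:union}
If $B$ is $\alpha$-balanced, then every union $B'$ of translates $gB$ with $g\in\Gamma$ satisfies $f(B')\ge\alpha|B'|$.
\end{lemma}

\begin{proof}
The function $f$ is $\Gamma$-invariant, so each $gB$ is $\alpha$-balanced. For any set $A$ of faces, the spaces $V_q(A)$ and $V_q(gB)$ lie in $V_q(A\cup gB)$ and intersect in $V_q(A\cap gB)$. Hence
$$f(A\cup gB)\ge f(A)+f(gB)-f(A\cap gB)\ge f(A)+\alpha|gB\setminus A|.$$
Now add the translates one at a time.
\end{proof}

Taking all of the translates already gives a bound of the right order.

\begin{proof}[Proof of Theorem \ref{thm:weak}]
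Let $B$ maximize $\alpha=f(B)/|B|$ over all nonempty sets of faces, and let $B'$ be the union of all its translates. Then $|B'|\ge sN$. At most $2k|B'|/D$ facets have more than half of their faces in $B'$. So Lemma \ref{lem:union}, and Lemma \ref{lem:cost} with $L=\emptyset$, give
$$\alpha|B'|\le f(B')\le\frac{2k|B'|}D+\frac{2dN}D\le\frac{2(k+d/s)}D\,|B'|.$$
This holds for every $q$. The upper bound follows from Lemma \ref{lem:sprinkle}, applied to the $(d-1)$-skeleton with $J=\emptyset$, $\kappa=D/(2k+2d/s)$ and $w=5\kappa^{-1}\log N$.

For the converse let $n\to\infty$, and put $b=\lfloor\epsilon n\rfloor$ and $\ell=2^n$. Arrange $\ell$ copies of the complete graph on $n$ vertices in a cycle. Join consecutive copies by a matching of $b$ edges, using no vertex twice. Call the resulting graph $G$, and let $X$ be its join with $d-1$ discrete sets of size $n$. Then $D=n-1$ and $\ell n^d\le N\le d\ell n^d$, so $\log N=(1+o(1))\log\ell$.

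We may rotate or reflect the cycle, permute the edges of any matching, and permute the unmatched vertices of any clique. So for large $n$ every edge orbit of $G$ has at least $\ell b$ elements, and every orbit of faces of $X$ has at least $\ell bn^{d-1}$. Thus $s\ge b/(dn)\ge\epsilon/(2d)$. The bound on $T_1$ is a union bound over the facets.

Fix a $(d-2)$-simplex $\pi$ with one vertex in each discrete set. Its link in $X$ is $G$. At time $u$, each of the $\ell$ matchings is entirely absent from its link in $Y(u)$ with probability $e^{-bu}$, independently. So w.h.p.\ at least two matchings are absent until time $(1-o(1))b^{-1}\log\ell$. They separate a set $U$ of vertices from the rest of $G$. Summing the coefficients of the oriented facets $v*\pi$, $v\in U$, gives a homomorphism that vanishes on $\Lambda(Y(u))$ but not on $\Lambda(X)$. So $Y(u)$ is not full.
\end{proof}

To gain the small factor $\eta$ we must use fewer translates, since the union of all of them may be everything. If each face is covered with a small probability $\rho$, then Lemma \ref{lem:union} gives a lower bound which is linear in $\rho$. On the other hand, thickness prevents a single translate from making any facet expensive. It takes two, and this is an effect of order $\rho^2$. We now carry out this comparison.

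\begin{proof}[Proof of Theorem \ref{thm:tool}]
Let $K\ge2$, and take $C\ge4K$, so that $D\ge4K$. We may assume that $b\ge1$. Fix $q$, and choose a nonempty set $B$ of faces outside $Y$ maximizing $\alpha=f(B)/|B|$. Then $B$ is $\alpha$-balanced and $X-B$ is $K$-thick. It suffices to show that $\alpha D\le\eta$.

Let $L$ be an inclusion-minimal set witnessing that $X-B$ is $K$-thick. For $\tau\in L$, fewer than $K$ faces of $X-B$ are clean at $\tau$, since otherwise $L\setminus\{\tau\}$ would also be a witness. So at least $\frac12\deg\tau-K\ge\frac14\deg\tau$ faces of $B$ are clean at $\tau$. These sets of faces are disjoint for different $\tau\in L$. Let $B^*$ consist of $B$ and all faces containing a member of $L$. It follows that
$$|B^*|\le5|B|.$$
Let $\theta(\tau)$ be the proportion of the faces at $\tau$ that lie in $B^*$, and put $W=\{\tau:\theta(\tau)>1/4\}$. Then $L\subset W$, and
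\begin{equation}\label{eq:weak}
\sum_\tau\theta(\tau)\le\frac{5k|B|}D,\qquad|W|\le\frac{20k|B|}D.
\end{equation}

Let $S$ contain each element of $\Gamma$ independently with probability $\nu$, and put $m=\nu|\Gamma|$. For a face $\sigma$ with orbit $O$,
$$\E\,\big|\{g\in S:\sigma\in gB^*\}\big|=\frac{m\,|B^*\cap O|}{|O|}.$$
Choose $\nu$ so that the maximum of this quantity over all faces is $\rho=K^{-2}$. This is possible because the maximum is at least one when $\nu=1$. Considering an orbit that attains the maximum, we find that
\begin{equation}\label{eq:orbit}
\rho sN\le m|B^*|\le5m|B|.
\end{equation}

Put $B'=\bigcup_{g\in S}gB$ and $L'=\bigcup_{g\in S}gL$. Given that $g\in S$, say that a face is \emph{spoiled} if it lies in $g'B^*$ for some other $g'\in S$. Any fixed face is spoiled with conditional probability at most $\rho$. Counting the unspoiled faces of each $gB$ and applying Lemma \ref{lem:union}, we get
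\begin{equation}\label{eq:lower}
\E f(B')\ge\alpha\,\E|B'|\ge(1-\rho)\,\alpha m|B|.
\end{equation}

For an upper bound we apply Lemma \ref{lem:cost} to $X-B'$ and $L'$. There are two kinds of facets.

First consider a facet $\tau\in gW$, and condition on $g\in S$. The complex $X-gB$ is $K$-thick with witness $gL$. If $\tau\in gL$, fix a face at $\tau$ which is outside $gB$ and contains no other member of $gL$. Unless this face is spoiled, $\tau$ has cost zero. If $\tau\notin gL$, fix $K$ faces at $\tau$ outside $gB^*$. Unless one of them is spoiled, $\tau\notin L'$ and its cost is at most $\psi(K)$. So the facets in $\bigcup_{g\in S}gW$ have expected total cost at most
\begin{equation}\label{eq:first}
m|W|\big(K\rho+\psi(K)\big).
\end{equation}

For the remaining facets, define
$$\xi_\tau=\sum_{g\in\Gamma:\ \tau\notin gW}\theta(g^{-1}\tau)\,\mathbf 1_{\{g\in S\}}.$$
Averaging over the faces at $\tau$ shows that $\E\xi_\tau\le\rho$, and \eqref{eq:weak} gives $\sum_\tau\E\xi_\tau\le5km|B|/D$. The summands of $\xi_\tau$ are independent and lie in $[0,1/4]$. The sum of their products over ordered pairs $g\ne g'$ is therefore at least $\xi_\tau^2-\xi_\tau/4$, and has expectation at most $(\E\xi_\tau)^2$. By Markov's inequality,
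$$\pr(\xi_\tau>1/2)\le8(\E\xi_\tau)^2\le8\rho\,\E\xi_\tau.$$
If $\tau\notin\bigcup_{g\in S}gW$ and $\xi_\tau\le1/2$, then $\tau\notin L'$, and at least half of its faces avoid every $gB^*$ with $g\in S$. Its cost is then at most $\psi(D/2)$. So the remaining facets have expected total cost at most
\begin{equation}\label{eq:second}
\frac{40k\rho\,m|B|}D+N\psi(D/2).
\end{equation}

By Lemma \ref{lem:cost}, the right side of \eqref{eq:lower} is at most the sum of \eqref{eq:first} and \eqref{eq:second}. Divide by $m|B|/D$, and use \eqref{eq:weak}, \eqref{eq:orbit} and $1-\rho\ge1/2$. This gives
\begin{equation}\label{eq:final}
\alpha D\le40k\Big(\frac1K+\psi(K)\Big)+\frac{80k}{K^2}+\frac{10K^2\,D\,\psi(D/2)}s.
\end{equation}
Choose $K$ so that the first two terms sum to at most $\eta/2$. Since $D\psi(D/2)\le2d$, the last term is at most $\eta/2$ once $s\ge40dK^2/\eta$. Neither choice depends on $q$.
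\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
Regard the rows as facets and the columns as faces, with $\partial\sigma$ the column itself. Let $\Gamma$ be the group of symmetries. Then $D\ge C$ by assumption, and $s\ge D/k$ by transitivity. The proofs of Theorem \ref{thm:main}(1) and Theorem \ref{thm:tool} use that each face has $k$ facets, with coefficients $\pm1$, and that two faces share at most one facet. They use further simplicial structure in just two places.

The first is the bound $N_D\ge N^{1/3}$ in Lemma \ref{lem:cover}. It now follows from $N_D\ge sN/D\ge N/k$.

The second is the choice of ordering in Lemma \ref{lem:cost}. We now order the facets outside $L$ by independent uniform labels in $[0,1]$. The faces at $\tau$ have no other facet in common, so the lemma holds with
$$\psi(x)=\int_0^1(1-v^{k-1})^x\,dv.$$
This function decreases to zero. The last term of \eqref{eq:final} is at most $10kK^2\psi(D/2)$, which is below $\eta/2$ when $C$ is large. The rest of the argument is unchanged.
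\end{proof}

\end{document}
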